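\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sa}{\mathrm{sa}}
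\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Exact groups acting on compact quantum metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L87, 46L55, 58B34, 20F65}
\keywords{Quantum metric spaces, crossed products, exact groups, length functions}

\begin{document}

\begin{abstract}
Kaad and Kyed showed that the crossed product of a compact quantum metric space by the integers is again a compact quantum metric space. We determine how far this extends: a countable group admits a length function for which their construction always works if and only if the group is exact. The length function may be taken asymptotic to any given one, although on a non-amenable hyperbolic group it is never a word length. For every exact group, the resulting crossed products depend continuously on Lip-isometric actions in the quantum Gromov--Hausdorff distance. For groups with Cowling--Haagerup constant one, continuity also holds for $C^1$-continuous families of actions on compact Riemannian manifolds.
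\end{abstract}

\maketitle

\section{Introduction}

A compact quantum metric space, in the sense of Rieffel \cite{Rie98,Rie04}, is a unital $C^*$-algebra with a densely defined semi-norm whose dual metric on the state space induces the weak $*$-topology. A basic source of candidates goes back to Connes \cite{Con}: a proper length function $\ell$ on a countable group $\Ga$ defines a spectral triple on $C_r^*(\Ga)$, and hence the semi-norm $L_\ell(x)=\|[\ell,x]\|$. This is a quantum metric for word lengths on hyperbolic groups \cite{OR} and on groups of polynomial growth \cite{CR}. Klisse \cite{Kli26}, and then Austad and Kyed \cite{AK}, have recently found word lengths for which it is not.

This paper is about the corresponding problem for crossed products. Let $(B,L_B)$ be a compact quantum metric space, and let $\Ga$ act on $B$ preserving the domain $V_B$ of $L_B$. A norm $\tn{\cdot}$ on $C_c(\Ga)$ is \emph{order preserving} if $0\leq h\leq k$ implies $\tn h\leq\tn k$. Any such norm gives a semi-norm
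\begin{equation}\label{eq:L}
L(x):=\max\big\{L_\ell(x),\ \tn{L_B\circ x},\ \tn{L_B\circ x^*}\big\},\qquad x\in C_c(\Ga,V_B)\subseteq B\rtimes_r\Ga .
\end{equation}
Kaad and Kyed \cite[Theorem A]{KK} proved that $L$ is a quantum metric when $\Ga=\zz$, $\ell(n)=n$ and $L_B$ is lower semi-continuous. They also proved continuity results for families of actions \cite[Theorems C and D]{KK}. Their work suggests two questions.

\begin{question}\label{q:A}
Which groups carry a length function such that \eqref{eq:L} is a quantum metric on every crossed product?
\end{question}

\begin{question}\label{q:B}
For such a group, does the crossed product depend continuously on the action in the quantum Gromov--Hausdorff distance?
\end{question}

Question \ref{q:A} has a spectral version, raised by Hawkins, Skalski, White and Zacharias \cite{HSWZ} following \cite{BMR}. When $L_B$ comes from a spectral triple and the action is equicontinuous, they construct a spectral triple on $B\rtimes_r\Ga$, which we call the \emph{product triple}, and ask when it is a spectral metric space. They treated $\zz$, and Klisse \cite{Kli23} treated virtually abelian groups. The strongest answer we know of, for both versions, is due to Austad, Kaad and Kyed \cite{AKK}. It requires that $\Ga$ be amenable and that $(C_r^*(\Ga),L_\ell)$ already be a compact quantum metric space, and its main examples are the groups of polynomial growth. In other directions, Latr\'emoli\`ere \cite{Lat} constructs metric twisted spectral triples for actions of $\zz^d$, while Chattopadhyay and Joardar \cite{CJ} reach groups of exponential growth by using weighted norms of Fourier coefficients in the group direction.

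Our main result answers Question \ref{q:A} completely.

\begin{thmx}[see Section \ref{s:exact}]\label{t:A}
For a countable discrete group $\Ga$ the following are equivalent:
\begin{enumerate}
\item $\Ga$ is exact;
\item there is a proper length function $\ell$ such that $(B\rtimes_r\Ga,L)$ is a compact quantum metric space for every compact quantum metric space $(B,L_B)$, every action preserving $V_B$ and every order preserving norm;
\item there is a proper length function $\ell$ such that the product triple is a spectral metric space for every equicontinuous action on a spectral metric space.
\end{enumerate}
Suppose that $\Ga$ is exact. Let $\ell_0$ be any proper length function, and let $w\colon\Ga\to[0,\infty)$ be any proper function which is positive away from $e$. Then the function in (2) and (3) can be chosen with $\ell_0\leq\ell\leq\ell_0+w$.
\end{thmx}

All amenable groups, linear groups and hyperbolic groups are exact; see \cite[Chapter 5]{BO}. The theorem appears to be new even for amenable $\Ga$ and $B=\cc$. For $B=\cc$ it says that every countable exact group has a length function making Connes' triple a spectral metric space. With $w=\log(1+\ell_0)$ we get $\ell/\ell_0\to1$. Thus Klisse's counterexample on the exact group $(\zz/2\zz)\wr\mathbb F_d$ disappears after a change of the word length of lower order.

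The proof rests on a criterion for an individual $\ell$ which involves only scalar matrices. Put $\ell_y(s):=\ell(sy)$. We call $\ell$ \emph{ghost-free} if for every $\ep>0$ there is a constant $C_\ep$ such that
\[
\|a\|\leq\ep\sup_{y\in\Ga}\|[\ell_y,a]\|+C_\ep\max_{s,t}|a_{s,t}|
\]
for all finitely supported complex matrices $a=(a_{s,t})_{s,t\in\Ga}$.

\begin{thmx}[see Theorem \ref{t:crit}]\label{t:B}
For a fixed $\ell$, each of the properties in Theorem \ref{t:A} (2) and (3) is equivalent to $\ell$ being ghost-free.
\end{thmx}

We prove this for a class of real-valued functions which includes $\ell(n)=n$ on $\zz$, so \cite[Theorem A]{KK} is a special case. Ghost-freeness is also equivalent to $C_r^*(\Ga)$ being a matrix compact quantum metric space in the sense of Kaad \cite{Kaa}; see Proposition \ref{p:matrix}.

The length function in Theorem \ref{t:A} depends on choices. The next result shows that one cannot insist on a word length.

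\begin{thmx}[see Corollary \ref{c:hyp}]\label{t:C}
Let $\ell$ be a word length on a non-amenable hyperbolic group. There is a spectral metric space whose product triple, for the trivial action, is not a spectral metric space.
\end{thmx}

Hence amenability cannot simply be deleted from the theorems of \cite{AKK}. It also follows that an external product of two spectral metric spaces need not be one, which answers a question in \cite{Kaa}. Theorem \ref{t:C} owes much to Austad and Kyed \cite{AK}, who showed that the standard word length on $\mathbb F_2$ does not give a matrix compact quantum metric space. The test projections and the variance estimate are adapted from their proof. What we add is the extension to hyperbolic groups and the construction of the coefficient triple.

Our answer to Question \ref{q:B} is the following.

\begin{thmx}[see Theorem \ref{t:cont} and Corollary \ref{c:diff}]\label{t:D}
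Let $\ell$ be ghost-free, and let $(\alpha^\theta)_{\theta\in T}$ be a pointwise norm-continuous family of actions on a compact quantum metric space $(B,L_B)$, all preserving $V_B$. The crossed products, with the semi-norms \eqref{eq:L}, vary continuously in the quantum Gromov--Hausdorff distance in each of the following cases:
\begin{enumerate}
\item the actions are Lip-isometric;
\item $\Ga$ has Cowling--Haagerup constant one, and the actions come from a $C^1$-continuous family of actions by diffeomorphisms of a connected compact Riemannian manifold.
\end{enumerate}
\end{thmx}

Part (1) extends \cite[Theorem C]{KK} from $\zz$ to all exact groups. Part (2) extends \cite[Theorem D]{KK} to a class containing all amenable groups and all free groups. We do not know whether the assumption on $\Ga$ in (2) can be removed.

We close with a few words on the methods and their origins. The use of limits of the translates $\ell_y$ goes back to Rieffel \cite{Rie02}. Our construction places bumps far out in the group, so that these limits realise many independent patterns. Neumann's covering lemma allows us to do this without losing the triangle inequality. We then use metric sparsification \cite{CTWY,BNSWW} and an average over signs, much as in the work of \v{S}pakula with Tikuisis \cite{ST} and with Zhang \cite{SZ} on quasi-locality. The word ``ghost'' comes from coarse geometry, and the converse implication is modelled on the theorem of Roe and Willett \cite{RW} that ghosts detect the failure of property A. For Theorem \ref{t:D} (1), the Fourier truncations of \cite{KK} are replaced by an average over the compact isometry group of $B$.

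\section{Preliminaries on compact quantum metric spaces and exact groups}

Let $A$ be a unital $C^*$-algebra and $V\subseteq A$ a dense $*$-invariant subspace containing $1$. Let $L\colon V\to[0,\infty)$ be a $*$-invariant semi-norm with $L(1)=0$.

\begin{dfn}
The pair $(A,L)$ is a \emph{compact quantum metric space}, and $L$ is a \emph{Lip-norm}, if the metric $(\mu,\nu)\mapsto\sup\{|\mu(x)-\nu(x)|:L(x)\leq1\}$ induces the weak $*$-topology on the state space of $A$.
\end{dfn}

The same definition applies to order unit spaces, as does the following criterion; see \cite[Theorem 1.8]{Rie98} and \cite[Proposition 1.3]{OR}.

\begin{theorem}\label{t:rieffel}
Let $\sigma$ be a state. Then $L$ is a Lip-norm if and only if $\{x\in V:L(x)\leq1,\ \sigma(x)=0\}$ is totally bounded in norm.
\end{theorem}

In that case there is an $r$ with $\|x-\sigma(x)1\|\leq rL(x)$ on $V$, and every set which is bounded for both $L$ and the norm is totally bounded.

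A faithfully represented unital spectral triple $(\mathcal B,H,D)$ is a \emph{spectral metric space} if $L_D(b):=\|db\|$ is a Lip-norm, where $db$ is the closure of $[D,b]$.

Given two compact quantum metric spaces $(A_i,L_i)$ with domains $V_i$, a Lip-norm on $V_1^\sa\oplus V_2^\sa$ is \emph{admissible} if its quotient semi-norms on the summands are $L_1$ and $L_2$. The \emph{quantum Gromov--Hausdorff distance} $\dist_q$ is the infimum, over admissible Lip-norms, of the Hausdorff distance between the two state spaces \cite[Definition 4.2]{Rie04}.

Throughout, $\Ga$ is a countable discrete group and $\otimes$ is the minimal tensor product. The group is \emph{exact} if, for every closed ideal $I$ in a $C^*$-algebra $B$, the kernel of $B\otimes C_r^*(\Ga)\to(B/I)\otimes C_r^*(\Ga)$ equals $I\otimes C_r^*(\Ga)$. By adjoining a unit, it is enough to consider unital $B$. We need the fact that exact groups have property A; see \cite{Oza} and \cite[Theorem 5.1.6]{BO}.

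\begin{theorem}\label{t:propA}
Let $\Ga$ be exact, let $E\subseteq\Ga$ be finite and let $\eta>0$. There are a finite set $K\subseteq\Ga$ and probability measures $(p_s)_{s\in\Ga}$ on $\Ga$ such that $p_s(z)=0$ unless $s\in Kz$, and $\|p_s-p_t\|_1<\eta$ whenever $st^{-1}\in E$.
\end{theorem}

\section{Semi-norms on crossed products}

A \emph{weight} is a proper function $\ell\colon\Ga\to\rr$ which vanishes exactly at $e$ and satisfies $\sup_s|\ell(gs)-\ell(s)|<\infty$ for every $g$. A \emph{proper length function} is a non-negative weight with $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$. We fix a weight $\ell$.

Functions on $\Ga$ are regarded as diagonal matrices, so that $[f,a]_{s,t}=(f(s)-f(t))a_{s,t}$. For a finitely supported matrix $a=(a_{s,t})_{s,t\in\Ga}$ over a $C^*$-algebra, put
\[
\Lip(a):=\sup_{y\in\Ga}\|[\ell_y,a]\|<\infty,\qquad |a|_\infty:=\max_{s,t}\|a_{s,t}\|.
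\]

\begin{dfn}
The weight $\ell$ is \emph{ghost-free} if for every $\ep>0$ there is a constant $C_\ep$ such that all finitely supported complex matrices satisfy
\begin{equation}\label{eq:gf}
\|a\|\leq\ep\Lip(a)+C_\ep|a|_\infty .
\end{equation}
\end{dfn}

\begin{example}
The weight $\ell(n)=n$ on $\zz$ is ghost-free. Indeed, $\|e^{iu\ell}ae^{-iu\ell}-a\|\leq|u|\Lip(a)$. Averaging over $u\in[-\pi,\pi]$ against a Fej\'er kernel of large degree $N$ therefore moves $a$ by at most $\ep\Lip(a)$, and the result has norm at most $(2N+1)|a|_\infty$.
\end{example}

Let $\alpha$ be an action of $\Ga$ on a unital $C^*$-algebra $B\subseteq\mathbb B(H)$. We write $x(g)\in B$ for the Fourier coefficients of $x\in B\rtimes_r\Ga$, and put $|x|_\infty:=\sup_g\|x(g)\|$. The involution is given by $x^*(g)=\alpha_g(x(g^{-1})^*)$. In the regular representation on $\ell^2(\Ga,H)$, the element $x$ has the matrix
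\[
x_{s,t}=\alpha_s^{-1}\big(x(st^{-1})\big).
\]
For a finite set $K\subseteq\Ga$, let $x_K$ be the restriction of this matrix to $K\times K$. Then $\|x\|=\sup_K\|x_K\|$, and we define
\[
L_\ell(x):=\sup_K\|[\ell,x_K]\|\in[0,\infty].
\]
This is a supremum of norm-continuous semi-norms. On $C_c(\Ga,B)$ it is the norm of the commutator $[\ell,x]$, so it is $*$-invariant and satisfies the Leibniz inequality there.

We record three estimates. Since $x_{sy,ty}=\alpha_y^{-1}(x_{s,t})$, we have
\begin{equation}\label{eq:translate}
\|x_{Ky}\|=\|x_K\|,\qquad \Lip(x_K)=\sup_y\|[\ell,x_{Ky}]\|\leq L_\ell(x).
\end{equation}
The $(g,e)$ entry of $[\ell,x]$ gives
\begin{equation}\label{eq:decay}
\|x(g)\|\leq L_\ell(x)/|\ell(g)|\qquad(g\neq e).
\end{equation}
If $x$ is supported in a finite set $F$, then $[\ell,x]$ is a sum of $|F|$ weighted shifts, and
\begin{equation}\label{eq:band}
L_\ell(x)\leq C_F|x|_\infty,\qquad\text{where } C_F:=\sum_{g\in F}\sup_s|\ell(gs)-\ell(s)| .
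\end{equation}

\begin{lemma}\label{l:coeff}
If $\ell$ is ghost-free, then \eqref{eq:gf} holds, with the same constants, for finitely supported matrices over $\mathbb B(H)$. Consequently, for every action and every $x\in B\rtimes_r\Ga$,
\[
\|x\|\leq\ep L_\ell(x)+C_\ep|x|_\infty .
\]
\end{lemma}

\begin{proof}
Let $a$ be supported in $K\times K$, and let $\xi,\zeta\in H^K$ be unit vectors. Write $\xi_s=\|\xi_s\|\xi_s'$ with $\xi_s'$ a unit vector. Let $W_\xi\colon\cc^K\to H^K$ be the isometry sending the $s$-th basis vector to $\xi'_s$ in position $s$, and define $W_\zeta$ likewise. These isometries intertwine the diagonal scalar matrices. So the complex matrix $a':=W_\zeta^*aW_\xi$ satisfies $\Lip(a')\leq\Lip(a)$ and $|a'|_\infty\leq|a|_\infty$. Moreover $|\langle\zeta,a\xi\rangle|\leq\|a'\|$, which proves the first claim. The second follows by taking $a=x_K$ and using \eqref{eq:translate}.
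\end{proof}

Now let $(B,L_B)$ be a compact quantum metric space with domain $V_B$, and fix an order preserving norm. Choose a state $\sigma$ and a constant $r$ with $\|b-\sigma(b)1\|\leq rL_B(b)$. Put $r_e:=r/\tn{1_{\{e\}}}$ and $r_g:=1/|\ell(g)|$ for $g\neq e$. Define
\begin{gather*}
\mathcal K_g:=\big\{b\in V_B:\|b\|\leq r_g,\ L_B(b)\leq1/\tn{1_{\{g\}}}\big\},\qquad \mathcal K:=\bigcup_g\mathcal K_g,\\
\mathcal C:=\{x\in C_c(\Ga,V_B):x(g)\in\mathcal K_g\text{ for all }g\}.
\end{gather*}
None of these sets depends on the action.

\begin{lemma}\label{l:C}
The set $\mathcal K$ is totally bounded in $B$, and $\mathcal C$ is totally bounded for $|\cdot|_\infty$. For any action preserving $V_B$, the set $\mathcal C$ contains all $x$ with $L(x)\leq1$ and $\sigma(x(e))=0$.
\end{lemma}

\begin{proof}
Each $\mathcal K_g$ is totally bounded and $r_g\to0$ as $g\to\infty$. This gives the first two claims. The last follows from \eqref{eq:decay} and the inequality $L_B(x(g))\tn{1_{\{g\}}}\leq\tn{L_B\circ x}$.
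\end{proof}

\subsection{The product triple}
Let $(\mathcal B,H,D)$ be a spectral triple on $B$. The action is \emph{equicontinuous} if it preserves $\mathcal B$ and $\sup_gL_D(\alpha_g(b))<\infty$ for all $b\in\mathcal B$. For $x\in C_c(\Ga,\mathcal B)$, the matrix $dx:=(d(x_{s,t}))_{s,t}$ is then bounded.

The product triple of \cite{HSWZ} has coordinate algebra $C_c(\Ga,\mathcal B)$. In the odd case its Dirac operator is $\left(\begin{smallmatrix}0&D-i\ell\\ D+i\ell&0\end{smallmatrix}\right)$, and in the even case it is $D+\gamma\ell$, where $\gamma$ is the grading. Its commutator semi-norm $L_\times(x)$ is accordingly $\max_\pm\|dx\pm i[\ell,x]\|$ or $\|dx+\gamma[\ell,x]\|$. The triangle inequality, together with conjugation by $\gamma$ in the even case, gives
\begin{equation}\label{eq:product}
\max\{\|dx\|,L_\ell(x)\}\leq L_\times(x)\leq\|dx\|+L_\ell(x).
\end{equation}
For the trivial action, the product triple is the external product of $(\mathcal B,H,D)$ with Connes' triple on $C_r^*(\Ga)$.

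\section{Compact quantum metric space structures on crossed products}

We first show that ghost-freeness is exactly the condition needed.

\begin{theorem}\label{t:crit}
For a weight $\ell$ on $\Ga$ the following are equivalent:
\begin{enumerate}
\item $\ell$ is ghost-free;
\item the semi-norm \eqref{eq:L} is a Lip-norm for every compact quantum metric space $(B,L_B)$, every action preserving $V_B$ and every order preserving norm;
\item $L_\times$ is a Lip-norm for every equicontinuous action on a spectral metric space;
\item $L_\times$ is a Lip-norm for the trivial action on every spectral metric space.
\end{enumerate}
\end{theorem}

The implication (4)$\Rightarrow$(1) needs a lemma. The unitary $W$ in its proof is also used in \cite{AK}.

\begin{lemma}\label{l:ghosts}
Suppose that $L_\ell$ is a Lip-norm on $\cc\Ga\subseteq C_r^*(\Ga)$ and that $\ell$ is not ghost-free. Then there are selfadjoint $x_n\in M_{k_n}(\cc)\otimes\cc\Ga$ with $\|x_n\|=1$, with $\sup_nL_\ell(x_n)<\infty$, and with
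\[
c_n:=\max\big\{\|x_n(\xi\otimes1)\|:\xi\in\cc^{k_n},\ \|\xi\|=1\big\}\longrightarrow0 .
\]
Here $\xi\otimes1$ is viewed as an isometry $\ell^2(\Ga)\to\cc^{k_n}\otimes\ell^2(\Ga)$.
\end{lemma}

\begin{proof}
For some $\ep$, the inequality \eqref{eq:gf} fails with every constant. Pass to real or imaginary parts of the offending matrices and normalise. We obtain a constant $C$ and selfadjoint complex matrices $a_n$, supported in finite sets $K_n\times K_n$, with $\|a_n\|=1$, $\Lip(a_n)\leq C$ and $|a_n|_\infty\to0$.

Let $k_n:=|K_n|$, let $e_{s,t}$ be the matrix units indexed by $K_n$, and let $\lambda$ be the left regular representation. With $W:=\sum_{s\in K_n}e_{s,s}\otimes\lambda_s$, put
\[
x_n:=W(a_n\otimes1)W^*=\sum_{s,t}(a_n)_{s,t}\,e_{s,t}\otimes\lambda_{st^{-1}}.
\]
The operator $W^*(1\otimes\ell)W$ acts on $\cc^{k_n}\otimes\delta_y$ as $\ell_y$. Hence $\|x_n\|=1$ and $L_\ell(x_n)=\Lip(a_n)\leq C$. Each $x_n(g)$ has at most one non-zero entry in each row and column, so $|x_n|_\infty\leq|a_n|_\infty$.

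Choose $\xi_n$ attaining $c_n$, and put $z_n:=(\xi_n\otimes1)^*x_n^2(\xi_n\otimes1)\in\cc\Ga$. Then $0\leq z_n\leq1$, $\|z_n\|=c_n^2$ and $L_\ell(z_n)\leq L_\ell(x_n^2)\leq2C$. The column of $[\ell,x_n]$ indexed by $e$ shows that $\sum_g\ell(g)^2x_n(g)^*x_n(g)\leq C^2$. For the canonical trace $\tau$ and any $R>0$ we therefore have
\[
\tau(z_n)=\sum_g\|x_n(g)\xi_n\|^2\leq\#\{g:|\ell(g)|\leq R\}\cdot|a_n|_\infty^2+C^2/R^2 .
\]
Thus $\tau(z_n)\to0$. Since $L_\ell$ is a Lip-norm, the sequence $(z_n)$ is totally bounded. Its cluster points are positive with trace zero, and so they vanish. Hence $c_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
(1)$\Rightarrow$(2). The map $x\mapsto\sigma(x(e))$ is a state on $B\rtimes_r\Ga$. By Lemma \ref{l:C}, the set $\{x:L(x)\leq1,\ \sigma(x(e))=0\}$ is totally bounded for $|\cdot|_\infty$. By Lemma \ref{l:coeff}, any two of its elements satisfy $\|x-x'\|\leq2\ep+C_\ep|x-x'|_\infty$ for all $\ep>0$. So it is totally bounded in norm, and Theorem \ref{t:rieffel} applies.

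(2)$\Rightarrow$(3). Let $L$ be the semi-norm \eqref{eq:L} formed from $L_D$ and the supremum norm on $C_c(\Ga)$. The $(e,g^{-1})$ entry of $dx$ is $d(x(g))$, and $L_\times$ is $*$-invariant. Hence $L\leq L_\times$ by \eqref{eq:product}, and $L_\times$ is a Lip-norm by Theorem \ref{t:rieffel}.

(3)$\Rightarrow$(4) is trivial.

(4)$\Rightarrow$(1). Applying (4) to the triple $(\cc,\cc,0)$ shows that $L_\ell$ is a Lip-norm on $\cc\Ga$. Suppose that $\ell$ is not ghost-free, and take $x_n$ and $c_n>0$ from Lemma \ref{l:ghosts}. Let $\mathcal B$ be the unitisation of the algebraic direct sum $\bigoplus_nM_{k_n}(\cc)$, and let $\sigma$ be the character vanishing on the direct sum. Choose a finite $\frac12$-net $N_n$ in the unit sphere of $\cc^{k_n}$, and put
\[
H:=\bigoplus_n\bigoplus_{\xi\in N_n}(\cc^{k_n}\oplus\cc),\qquad
D:=\bigoplus_n\bigoplus_{\xi\in N_n}\Big(n+c_n^{-1}+c_n^{-1}\begin{pmatrix}0&\xi\\ \xi^*&0\end{pmatrix}\Big).
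\]
An element $b=(b_n)_n+\beta1$ acts on the block $(n,\xi)$ as $(b_n+\beta)\oplus\beta$. This representation is faithful and unital, and it preserves the domain of $D$. The eigenvalues of $D$ on the block $(n,\xi)$ are at least $n$, so $D$ has compact resolvent. On that block,
\begin{equation}\label{eq:block}
db=c_n^{-1}\begin{pmatrix}0&-b_n\xi\\ \xi^*b_n&0\end{pmatrix}.
\end{equation}
Thus $L_D(b)\leq1$ implies $\|b_n\|\leq2c_n$ for all $n$. Since $c_n\to0$, Theorem \ref{t:rieffel} shows that $(\mathcal B,H,D)$ is a spectral metric space.

Regard $x_n$ as an element of $\mathcal B\otimes\cc\Ga$. By \eqref{eq:block} and the definition of $c_n$, we have $\|dx_n\|\leq1$. So $\sup_nL_\times(x_n)<\infty$ by \eqref{eq:product}. On the other hand, $\sigma(x_n(e))=0$ for all $n$, and $\|x_n-x_m\|=1$ for $n\neq m$. By Theorem \ref{t:rieffel}, $L_\times$ is not a Lip-norm, which contradicts (4).
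\end{proof}

We now apply the criterion to word lengths, extending the variance estimate given for $\mathbb F_2$ in \cite{AK}.

\begin{cor}\label{c:hyp}
A word length $\ell$ on a non-amenable hyperbolic group is not ghost-free. Hence (2), (3) and (4) in Theorem \ref{t:crit} all fail, although $(C_r^*(\Ga),L_\ell)$ is a compact quantum metric space by \cite{OR}.
\end{cor}

\begin{proof}
Put $d(g,h):=\ell(g^{-1}h)$ and $B_n:=\{\ell\leq n\}$. Hyperbolicity gives an integer $\delta\geq0$ such that
\[
d(g,z)+d(e,y)\leq\max\{d(g,e)+d(z,y),\ d(g,y)+d(e,z)\}+\delta
\]
for all $g,y,z$. Non-amenability gives $\kappa>1$ with $|B_{n+1}|\geq\kappa|B_n|$ for all $n\geq0$.

Let $\xi_n$ be the normalised indicator function of $B_n$, and let $a_n$ be the projection onto $\cc\xi_n$. Then $\|a_n\|=1$ and $|a_n|_\infty=1/|B_n|\to0$. It suffices to show that $\Lip(a_n)$ is bounded.

Fix $n$ and $y$, and put $X(s):=n+\ell(y)-\ell(sy)\geq0$ for $s\in B_n$. Let $k\geq0$ be an integer, suppose that $X(s)\geq2k$, and put $g:=s^{-1}$. Then $d(g,e)\leq n$ and $d(g,y)\leq n+\ell(y)-2k$. If $k\leq\ell(y)$, let $z$ be the point at distance $k$ from $e$ on a fixed geodesic from $e$ to $y$. The four-point inequality gives $d(g,z)\leq n-k+\delta$. If $k>\ell(y)$, the same bound holds with $z=y$.

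In both cases $z$ does not depend on $s$. So the proportion of $s\in B_n$ with $X(s)\geq2k$ is at most $\min\{1,|B_{n-k+\delta}|/|B_n|\}\leq\kappa^{\delta-k}$. Therefore
\[
\|[\ell_y,a_n]\|=\|[X,a_n]\|\leq2\|X\xi_n\|\leq2\Big(\sum_{k\geq0}(2k+2)^2\kappa^{\delta-k}\Big)^{1/2},
\]
and this bound is independent of $n$ and $y$.
\end{proof}

\section{Length functions on exact groups}\label{s:exact}

In view of Theorem \ref{t:crit}, Theorem \ref{t:A} amounts to deciding which groups have a ghost-free length function. We begin with the obstruction.

\begin{prop}\label{p:necessary}
A group with a ghost-free weight is exact.
\end{prop}

\begin{proof}
Let $I$ be a closed ideal in a unital $C^*$-algebra $B$, and view $B\otimes C_r^*(\Ga)$ as the crossed product by the trivial action. Let $J$ be the kernel of the map onto $(B/I)\otimes C_r^*(\Ga)$. The Fourier coefficients of elements of $J$ lie in $I$.

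Suppose first that $v\in J$ and $L_\ell(v)<\infty$. Let $(u_i)$ be an approximate unit for $I$ consisting of positive contractions, and put $v_i:=(1-u_i)v$. Then $L_\ell(v_i)\leq L_\ell(v)$, and $v_i(g)\to0$ for each $g$. By \eqref{eq:decay} the convergence is uniform in $g$. Lemma \ref{l:coeff} gives $\|v_i\|\to0$, so $v=\lim u_iv\in I\otimes C_r^*(\Ga)$.

It remains to show that such elements $v$ are dense in $J$. Let $z\in J$ be selfadjoint and let $\delta>0$. Choose a selfadjoint $x\in C_c(\Ga,B)$ with $\|x-z\|<\delta$. Choose $f\in C_c^\infty(\rr)$ vanishing on $[-\delta,\delta]$, with $|f(u)-u|\leq2\delta$ on the spectrum of $x$. The image of $x$ modulo $J$ has norm less than $\delta$, so $v:=f(x)$ lies in $J$. Also $\|v-z\|\leq3\delta$.

For $u\in\rr$, the Leibniz inequality gives
\[
L_\ell\big((1+iux/k)^k\big)\leq|u|\,L_\ell(x)\,\big(1+u^2\|x\|^2/k^2\big)^{(k-1)/2}.
\]
Letting $k\to\infty$ and using lower semi-continuity, we get $L_\ell(e^{iux})\leq|u|L_\ell(x)$. Write $v=\int\hat f(u)e^{iux}\,du$. Since $L_\ell$ is a supremum of continuous semi-norms, $L_\ell(v)\leq L_\ell(x)\int|u\hat f(u)|\,du<\infty$.
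\end{proof}

The converse is the central result of the paper.

\begin{theorem}\label{t:construct}
Let $\Ga$ be exact and let $\ell_0$ be a proper length function. Let $w\colon\Ga\to[0,\infty)$ be proper and positive away from $e$. Then there is a ghost-free proper length function $\ell$ with $\ell_0\leq\ell\leq\ell_0+w$.
\end{theorem}

Every weight on a finite group is ghost-free, so we assume that $\Ga$ is infinite. The proof uses three lemmas.

\subsection{Preparations}
Exactness enters only through the first lemma. It is the known implication from property A to the metric sparsification property of \cite{CTWY}; see \cite{BNSWW}. We include the short proof.

\begin{lemma}\label{l:sparse}
Let $\Ga$ be exact, and let $E$ be a finite symmetric subset containing $e$. There is an $M$ with the following property. For every finitely supported positive measure $\nu$ on $\Ga$, there are sets $U_1,\dots,U_N$, each with at most $M$ elements, such that
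\[
U_j\cap EU_i=\emptyset\quad(i\neq j),\qquad \nu(U_1\cup\dots\cup U_N)\geq\tfrac12\nu(\Ga).
\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{t:propA} with $\eta=1/|E|$, and put $M:=|K|$. For $z\in\Ga$ and $u>0$, the set $A_{z,u}:=\{s:p_s(z)>u\}$ has at most $M$ elements. If $\nu\neq0$, then
\[
\sum_z\int_0^1\nu(EA_{z,u}\setminus A_{z,u})\,du\leq\sum_s\nu(s)\sum_{g\in E}\|p_{g^{-1}s}-p_s\|_1<\nu(\Ga)=\sum_z\int_0^1\nu(A_{z,u})\,du .
\]
So one of these sets $A$ satisfies $\nu(EA\setminus A)<\nu(A)$. Then $U_1:=A\cap\supp\nu$ is non-empty, and $\nu(EU_1)\leq2\nu(U_1)$. Restrict $\nu$ to the complement of $EU_1$, and repeat until nothing is left. At each step, the chosen set carries at least half of the mass removed. By construction $U_j\cap EU_i=\emptyset$ for $j>i$, and the case $j<i$ follows because $E$ is symmetric.
\end{proof}

Next we create slack in the triangle inequality. Put $w'(g):=\frac19\min\{w(g),w(g^{-1})\}^2$ and
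\[
m(g):=\inf\Big\{\sum_{i=1}^kw'(g_i):k\geq0,\ g=g_1\cdots g_k\Big\}^{1/2}.
\]
The function $w'$ is proper and bounded below by a positive constant away from $e$. So a bound on the sum limits both the number of non-trivial factors and their possible values. It follows that $m^2$, and hence $m$, is a proper length function. Clearly $3m\leq w$. Since $\sqrt{u+v}\leq\sqrt u+\frac12\sqrt v$ for $u\geq v\geq0$, we have
\begin{equation}\label{eq:slack}
2m(gh)\leq2m(g)+2m(h)-\min\{m(g),m(h)\}.
\end{equation}

Define
\[
\rho(g,h):=\inf\{m(u)+m(v):g=uhv\},\qquad E_c:=\{g:m(g)<c\}\quad(c>0).
\]
Then $\rho$ is a metric on $\Ga$ for which inversion is an isometry. The open $\rho$-ball of radius $c$ about $h$ is contained in the finite set $E_chE_c$.

\begin{lemma}\label{l:perturb}
Let $\psi\colon\Ga\to[0,\infty)$ be $1$-Lipschitz for $\rho$, with $\psi(e)=0$ and $\psi(g^{-1})=\psi(g)$. Then $\ell:=\ell_0+2m+\psi$ is a proper length function, and $\ell_0\leq\ell\leq\ell_0+w$.
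\end{lemma}

\begin{proof}
We have $\psi(gh)\leq\psi(g)+m(h)$ and $\psi(gh)\leq m(g)+\psi(h)$. Hence
\[
\psi(gh)\leq\psi(g)+\psi(h)+\min\{m(g),m(h)\}.
\]
Adding \eqref{eq:slack} shows that $2m+\psi$ is subadditive. Finally $\psi\leq m$, so $0\leq2m+\psi\leq w$.
\end{proof}

The metric $\rho$ allows multiplication on both sides, whereas Lemma \ref{l:sparse} separates sets only under left multiplication. The third lemma finds places in $\Ga$ where this difference is harmless. Put $\ell_1:=\ell_0+2m$.

\begin{lemma}\label{l:generic}
There is a sequence $y_n\to\infty$ in $\Ga$ such that the limits
\begin{gather*}
\omega(s):=\lim_n\big(\ell_1(sy_n)-\ell_1(y_n)\big)\in\rr,\qquad
\rho^\pm(s,t):=\lim_n\rho\big((sy_n)^{\pm1},ty_n\big)\in[0,\infty]
\end{gather*}
exist for all $s,t\in\Ga$. For both signs and all $c>0$, they satisfy:
\begin{enumerate}
\item $\rho^+(s,s)=0$ and $\rho^+(t,t')\leq\rho^\pm(s,t)+\rho^\pm(s,t')$;
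\item for each $t$, at most $|E_c|^2$ elements $s$ satisfy $\rho^\pm(s,t)<c$;
\item the symmetric set $F_c:=\{st^{-1}:\rho^+(s,t)<c\}$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be the set of elements with finite conjugacy class. For $v\notin\Delta$ and $q\in\Ga$, the set $\{y:yvy^{-1}=q\}$ is either empty or a coset of the centraliser of $v$, which has infinite index. A single point is also a coset of a subgroup of infinite index. By Neumann's lemma \cite{Neu}, finitely many cosets of subgroups of infinite index cannot cover $\Ga$.

Exhausting $\Ga$ by finite sets, we therefore find $y_n\to\infty$ such that $y_nvy_n^{-1}\to\infty$ for every $v\notin\Delta$. Since $|\ell_1(sy_n)-\ell_1(y_n)|\leq\ell_1(s)$, all the limits exist after passing to a diagonal subsequence.

Property (1) follows from the triangle inequality for $\rho$. If $s_1,\dots,s_k$ are distinct and $\rho^\pm(s_i,t)<c$, then for large $n$ the $k$ distinct elements $(s_iy_n)^{\pm1}$ lie in $E_cty_nE_c$. This gives (2).

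For (3), suppose that $\rho^+(s,t)<c$. There are $u,v\in E_c$ with $sy_n=uty_nv$ for infinitely many $n$. For these $n$, the element $y_nvy_n^{-1}=t^{-1}u^{-1}s$ does not depend on $n$, so $v\in\Delta$. Moreover
\[
st^{-1}=u\,(ty_n)v(ty_n)^{-1}.
\]
Thus $st^{-1}$ is the product of an element of $E_c$ and a conjugate of an element of $E_c\cap\Delta$. There are only finitely many such products.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{t:construct}]
\emph{Step 1: definition of $\ell$.} Let $(c_j,A_j)_{j\geq1}$ list all pairs consisting of a positive integer and a finite subset of $\Ga$, each pair occurring infinitely often. We allow the empty set, whose distance to any point is $\infty$. Let $Q_1\subseteq Q_2\subseteq\cdots$ be finite sets with union $\Ga$.

Since $y_n\to\infty$, we can choose $n_1<n_2<\cdots$ inductively so that the finite sets
\[
Z_j:=X_j\cup X_j^{-1},\qquad\text{where } X_j:=E_{c_j}(A_j\cup Q_j)y_{n_j}E_{c_j},
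\]
are pairwise disjoint and do not contain $e$. The function
\[
f_j(g):=\big(c_j-\rho(g,A_jy_{n_j})\big)_+
\]
is $1$-Lipschitz for $\rho$ and is supported in $X_j$. So $f:=\sup_jf_j$ is $1$-Lipschitz, vanishes at $e$, and agrees with $f_j$ on $Z_j$. Put
\[
\ell(g):=\ell_1(g)+\tfrac12\big(f(g)+f(g^{-1})\big).
\]
By Lemma \ref{l:perturb}, this is a proper length function between $\ell_0$ and $\ell_0+w$. For the rest of the proof, $\Lip$ refers to this $\ell$.

\emph{Step 2: limits of translates.} For a positive integer $c$ and a finite set $A$, put
\[
h_{c,A}(s):=\tfrac12\Big(c-\min_{t\in A}\rho^+(s,t)\Big)_++\tfrac12\Big(c-\min_{t\in A}\rho^-(s,t)\Big)_+ .
\]
If $s\in Q_j$, then $sy_{n_j}$ and its inverse lie in $Z_j$, so
\[
\ell(sy_{n_j})=\ell_1(sy_{n_j})+\tfrac12f_j(sy_{n_j})+\tfrac12f_j\big((sy_{n_j})^{-1}\big).
\]
Let $j\to\infty$ through the indices with $(c_j,A_j)=(c,A)$. Then $\ell(sy_{n_j})-\ell_1(y_{n_j})\to\omega(s)+h_{c,A}(s)$ for every $s$. Constants do not affect commutators, so every finitely supported matrix $a$ satisfies
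\begin{equation}\label{eq:patterns}
\|[\omega+h_{c,A},a]\|\leq\Lip(a).
\end{equation}

\emph{Step 3: separated pieces.} Fix a positive integer $c$, and let $M$ be the constant of Lemma \ref{l:sparse} for the set $E=F_{2c}$. Let $a$ be a finitely supported complex matrix, and choose a unit vector $\xi$ with $\|a\xi\|=\|a\|$. Apply Lemma \ref{l:sparse} to the measure $|a\xi|^2$. We obtain disjoint sets $U_1,\dots,U_N$ whose union $\Omega$ satisfies
\begin{equation}\label{eq:half}
\|a\|\leq\sqrt2\,\|1_\Omega a\|.
\end{equation}

Put $h_i:=h_{c,U_i}$. Points in different sets $U_i$ have $\rho^+$-distance at least $2c$. By Lemma \ref{l:generic} (1), for each $s$ and each sign there is at most one $i$ with $\min_{t\in U_i}\rho^\pm(s,t)<c$. This has two consequences. First, each $s$ lies in the support of at most two of the functions $h_i$. Second, if $A=\bigcup_{i\in I}U_i$ for some set of indices $I$, then $h_{c,A}=\sum_{i\in I}h_i$.

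\emph{Step 4: averaging over signs.} Given $\epsilon\in\{\pm1\}^N$, let $A_\pm$ be the union of the sets $U_i$ with $\epsilon_i=\pm1$. Then
\[
\sum_i\epsilon_ih_i=(\omega+h_{c,A_+})-(\omega+h_{c,A_-}),
\]
so $\|[\sum_i\epsilon_ih_i,a]\|\leq2\Lip(a)$ by \eqref{eq:patterns}. Multiply this commutator on the left by the contraction $\sum_i\epsilon_i1_{U_i}$, and average over $\epsilon$. The cross terms cancel, leaving
\begin{equation}\label{eq:average}
\Big\|\Big(\sum_i1_{U_i}h_i\Big)a-\sum_i1_{U_i}ah_i\Big\|\leq2\Lip(a).
\end{equation}

Since $\rho^+(s,s)=0$, we have $h_i\geq c/2$ on $U_i$. Hence the first matrix in \eqref{eq:average} has norm at least $\frac c2\|1_\Omega a\|$. The entries of the second matrix are bounded by $c|a|_\infty$. It has at most $2M|E_c|^2$ non-zero entries in each row, by Lemma \ref{l:generic} (2), and at most $2M$ in each column, by Step 3. By the Schur test, its norm is at most $2cM|E_c|\,|a|_\infty$. Combining this with \eqref{eq:half} gives
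\[
\|a\|\leq\frac{4\sqrt2}{c}\Lip(a)+4\sqrt2\,M|E_c|\,|a|_\infty .
\]
Here $c$ is arbitrary, and $M$ and $E_c$ do not depend on $a$. So $\ell$ is ghost-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Every countable group has a proper length function. If $\Ga$ is exact, Theorems \ref{t:construct} and \ref{t:crit} give (2), (3) and the final assertion. Conversely, a length function as in (2) or (3) is ghost-free by Theorem \ref{t:crit}, and then $\Ga$ is exact by Proposition \ref{p:necessary}.
\end{proof}

\subsection{Uniform approximation}
The following consequence of exactness will be needed in the next section.

\begin{lemma}\label{l:schur}
Let $\ell$ be ghost-free, let $E\subseteq\Ga$ be finite and let $\eta>0$. There are a finite set $K$ and a kernel $k\colon\Ga\times\Ga\to[0,1]$ such that:
\begin{enumerate}
\item $k(s,s)=1$, $k(s,t)\geq1-\eta$ if $st^{-1}\in E$, and $k(s,t)=0$ if $st^{-1}\notin KK^{-1}$;
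\item entrywise multiplication by $k$ is a unital completely positive map $\Phi$ on $\mathbb B(\ell^2(\Ga,H))$, and $\|\Phi(S)\|\leq\sup_y\|S_{Ky}\|$ for every operator $S$.
\end{enumerate}
Given $\ep>0$, one can choose $E$ and $\eta$ so that, for all actions and all $x\in C_c(\Ga,B)$,
\begin{equation}\label{eq:local}
\|x-\Phi(x)\|\leq\ep L_\ell(x),\qquad \|x\|\leq\|x_K\|+\ep L_\ell(x).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{p:necessary} we may apply Theorem \ref{t:propA}. Put $q_z(s):=p_s(z)^{1/2}$ and $k(s,t):=\sum_zq_z(s)q_z(t)$. Then $q_z$ is supported in $Kz$ and $\sum_zq_z^2=1$. Also $0\leq1-k(s,t)\leq\frac12\|p_s-p_t\|_1$. This gives (1). We have $\Phi(S)=\sum_zq_zSq_z$, so (2) follows from the Cauchy--Schwarz inequality.

Let $L_\ell(x)\leq1$, let $Q$ be finite, and put $a:=(x-\Phi(x))_Q$. The map $\Phi$ is contractive and commutes with each $[\ell_y,\cdot\,]$, so $\Lip(a)\leq2$ by \eqref{eq:translate}. The diagonal of $a$ vanishes, so \eqref{eq:decay} gives
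\[
|a|_\infty\leq\max\Big\{\eta\sup_{g\neq e}|\ell(g)|^{-1},\ \sup_{g\notin E\cup\{e\}}|\ell(g)|^{-1}\Big\}.
\]
Choose $E$ and $\eta$ so that $C_{\ep/4}$ times the right-hand side is at most $\ep/2$. Then $\|a\|\leq\ep$ by Lemma \ref{l:coeff}. As $Q$ is arbitrary, the first inequality in \eqref{eq:local} follows by scaling. The second follows from (2) and \eqref{eq:translate}.
\end{proof}

We can now compare ghost-freeness with Kaad's notion \cite{Kaa}; see also \cite{AK}. The pair $(\cc\Ga,L_\ell)$ is a \emph{matrix compact quantum metric space} if two conditions hold, uniformly over all $n$ and all $x\in M_n(\cc)\otimes\cc\Ga$. First, the distance from $x$ to $M_n(\cc)$ is at most a constant times $L_\ell(x)$. Second, for each $\ep>0$ there are a unital complete isometry $\iota$ and a finite rank unital completely positive map $\Phi$, from $\cc\Ga$ into a common operator system, with $\|(\id\otimes(\iota-\Phi))(x)\|\leq\ep L_\ell(x)$. These conditions imply that $L_\ell$ is a Lip-norm \cite{Kaa}.

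\begin{prop}\label{p:matrix}
A weight $\ell$ is ghost-free if and only if $(\cc\Ga,L_\ell)$ is a matrix compact quantum metric space.
\end{prop}

\begin{proof}
Suppose that $\ell$ is ghost-free. The first condition follows by applying Lemma \ref{l:coeff} and \eqref{eq:decay} to $x-x(e)$. For the second, let $\iota$ be the inclusion into $\mathbb B(\ell^2(\Ga))$, and take $\Phi$ from Lemma \ref{l:schur}. It has finite rank on $\cc\Ga$, because it annihilates $\lambda_g$ for $g\notin KK^{-1}$.

Conversely, suppose that the two conditions hold but $\ell$ is not ghost-free. Take $x_n$ and $c_n$ from Lemma \ref{l:ghosts}. Every bounded functional $\phi$ on $\cc\Ga$ satisfies $\|(\id\otimes\phi)(x_n)\|\leq\|\phi\|c_n$. Hence $\|(\id\otimes\Phi)(x_n)\|\to0$ for every bounded map $\Phi$ of finite rank. The second condition then gives $1\leq\ep\sup_nL_\ell(x_n)$ for all $\ep>0$, which is absurd.
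\end{proof}

\section{Quantum Gromov--Hausdorff convergence of crossed products}

Fix a ghost-free weight $\ell$, a compact quantum metric space $(B,L_B)$ and an order preserving norm. Let $T$ be a topological space, and let $(\alpha^\theta)_{\theta\in T}$ be actions on $B$ preserving $V_B$. We assume that $\theta\mapsto\alpha^\theta_g(b)$ is continuous for all $g\in\Ga$ and $b\in B$.

The vector space $V:=C_c(\Ga,V_B)$ does not depend on $\theta$. We write $\|\cdot\|_\theta$, $*_\theta$, $x_K^\theta$, $L_\ell^\theta$ and $L^\theta$ for the structures defined by $\alpha^\theta$. By Theorem \ref{t:crit}, each $A_\theta:=(B\rtimes_{\alpha^\theta,r}\Ga,L^\theta)$ is a compact quantum metric space.

Recall that $\Ga$ has \emph{Cowling--Haagerup constant one} if there are finitely supported functions $\varphi_n\to1$ pointwise such that entrywise multiplication by $\varphi_n(st^{-1})$ is completely contractive. Amenable groups and free groups have this property; see \cite[Section 12.3]{BO}.

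\begin{theorem}\label{t:cont}
Let $\theta_0\in T$. Then $\dist_q(A_\theta,A_{\theta_0})\to0$ as $\theta\to\theta_0$ in each of the following cases:
\begin{enumerate}
\item $L_B\circ\alpha_g^\theta=L_B$ for all $g$ and $\theta$;
\item $\Ga$ has Cowling--Haagerup constant one, and for each $g\in\Ga$:
\begin{enumerate}
\item[(a)] the map $\theta\mapsto L_B(\alpha_g^\theta(b))$ is upper semi-continuous at $\theta_0$ for every $b\in V_B$;
\item[(b)] for every $\delta>0$ we have $L_B\circ\alpha_g^{\theta_0}\leq(1+\delta)L_B\circ\alpha_g^\theta$ for all $\theta$ near $\theta_0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Conditions (a) and (b) are those used for $\zz$ in \cite[Theorem 7.2]{KK}. Lower semi-continuity of $L_B$, which is also assumed there, is not needed.

\subsection{Reduction to Fourier coefficients}
Ghost-freeness allows us to compare unit balls in the norm $|\cdot|_\infty$, which does not involve the action. We use the sets $\mathcal K$ and $\mathcal C$ from Lemma \ref{l:C}.

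\begin{lemma}\label{l:reduce}
Suppose that for every $\delta>0$ the following holds for all $\theta$ near $\theta_0$, and for $(\theta_1,\theta_2)$ equal to either $(\theta,\theta_0)$ or $(\theta_0,\theta)$:
\begin{equation}\label{eq:close}
\begin{gathered}
\text{for each }x\in\mathcal C\text{ with }L^{\theta_1}(x)\leq1\text{ there is }x'\in V\\
\text{with }L^{\theta_2}(x')\leq1+\delta\text{ and }|x-x'|_\infty\leq\delta .
\end{gathered}
\end{equation}
Then $\dist_q(A_\theta,A_{\theta_0})\to0$ as $\theta\to\theta_0$.
\end{lemma}

\begin{proof}
Let $\ep>0$, take $K$ as in \eqref{eq:local}, and put $\delta:=\ep/|K|$. By Lemma \ref{l:C}, the unit ball of every $L^\theta$ lies in $\mathcal C+\cc1$. For $\theta$ near $\theta_0$ we have:
\begin{enumerate}
\item[(i)] each point in the unit ball of $L^\theta$ or $L^{\theta_0}$ is within $\delta/2$, for $|\cdot|_\infty$, of a point in the other ball;
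\item[(ii)] $|x^{*_\theta}-x^{*_{\theta_0}}|_\infty\leq\delta$ for all $x\in\mathcal C+\cc1$;
\item[(iii)] $\|\alpha^\theta_{s^{-1}}(b)-\alpha^{\theta_0}_{s^{-1}}(b)\|\leq\delta$ for all $s\in K$ and $b\in\mathcal K$.
\end{enumerate}
Indeed, (i) follows by applying \eqref{eq:close} with a smaller constant and rescaling $x'$, since $\mathcal C$ is bounded. Statements (ii) and (iii) hold because $\mathcal K$ is totally bounded and $r_g\to0$.

Fix such a $\theta$. On pairs $(x,x')$ with $x=x^{*_\theta}$ and $x'=(x')^{*_{\theta_0}}$, define
\[
\tilde L(x,x'):=\max\big\{L^\theta(x),\ L^{\theta_0}(x'),\ \delta^{-1}|x-x'|_\infty\big\}.
\]
Given a selfadjoint element of either unit ball, take the point provided by (i) and replace it by its real part. Both involutions are isometric for $|\cdot|_\infty$, so by (ii) the new point is within $\delta$ of the given element. Hence the quotient semi-norms of $\tilde L$ are $L^\theta$ and $L^{\theta_0}$. If $\tilde L(x,x')\leq1$ and $\sigma(x(e))=0$, then $|\sigma(x'(e))|\leq\delta$, so such pairs form a totally bounded set. Thus $\tilde L$ is admissible.

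We claim that $\tilde L(x,x')\leq1$ implies $\max\spec(x)\leq\max\spec(x')+3\ep$. Subtracting a real scalar from both elements, we may assume that $x\in\mathcal C$. By (iii), the entries of $x_K^\theta$ and $(x')_K^{\theta_0}$ differ by at most $2\delta$. So these matrices differ by at most $2\ep$ in norm. For large $R>0$, \eqref{eq:local} gives
\[
R+\max\spec(x)=\|R+x\|_\theta\leq\|(R+x)^\theta_K\|+\ep\leq\|R+x'\|_{\theta_0}+3\ep=R+\max\spec(x')+3\ep,
\]
which proves the claim.

Let $\mu$ be a state on $A_\theta$, and let $\nu$ range over the compact convex state space of $A_{\theta_0}$. The expression $\mu(x)-\nu(x')$ is affine and continuous in $\nu$ and in $(x,x')$. The minimax theorem \cite{Sio} gives
\[
\min_\nu\sup_{\tilde L(x,x')\leq1}\big(\mu(x)-\nu(x')\big)=\sup_{\tilde L(x,x')\leq1}\big(\mu(x)-\max\spec(x')\big)\leq3\ep .
\]
The unit ball of $\tilde L$ is symmetric, so the left-hand side is the distance from $\mu$ to the state space of $A_{\theta_0}$. The same argument applies with $\theta$ and $\theta_0$ interchanged. Hence $\dist_q(A_\theta,A_{\theta_0})\leq3\ep$.
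\end{proof}

\subsection{Lip-isometric actions}

\begin{proof}[Proof of Theorem \ref{t:cont} (1)]
Let $G_0$ be the group of $*$-automorphisms of $B$ which map $V_B$ onto itself and preserve $L_B$. The $G_0$-orbit of an element of $V_B$ is bounded for both $L_B$ and the norm, so it is totally bounded. By density, every orbit in $B$ is totally bounded. By Tychonoff's theorem, the closure $G$ of $G_0$ for pointwise norm convergence is compact. Passing to subnets along which the inverses also converge shows that $G$ is a compact group of $*$-automorphisms. We integrate against its Haar probability measure.

Let $\delta>0$. The function $j(k):=\sup_{b\in\mathcal K}\|k(b)-b\|$ on $G$ is continuous and conjugation invariant, because $\mathcal K$ is totally bounded and $G_0$-invariant. Let $\zeta$ be the positive multiple of $(\delta/3-j)_+$ with $\int\zeta^2=1$. Write $\alpha:=\alpha^{\theta_1}$ and $\beta:=\alpha^{\theta_2}$, and define $\Psi\colon C_c(\Ga,B)\to C_c(\Ga,B)$ by
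\[
(\Psi x)(g):=\int_G\zeta(k)\,\zeta(\beta_g^{-1}k\alpha_g)\,k(x(g))\,dk .
\]

Put $\zeta_s(h):=\zeta(\beta_sh\alpha_s^{-1})$, so that $\int\zeta_s^2=1$. The substitution $k=\beta_sh\alpha_s^{-1}$ gives
\[
\beta_s^{-1}\big((\Psi x)(st^{-1})\big)=\int_G\zeta_s(h)\,h\big(\alpha_s^{-1}(x(st^{-1}))\big)\,\zeta_t(h)\,dh .
\]
Thus, for every finite $K$, the matrix $(\Psi x)^{\theta_2}_K$ is the image of $x_K^{\theta_1}$ under the unital completely positive map
\[
(a_{s,t})\longmapsto\Big(\int_G\zeta_s(h)\,h(a_{s,t})\,\zeta_t(h)\,dh\Big).
\]
This map commutes with $[\ell,\cdot\,]$, so $L_\ell^{\theta_2}(\Psi x)\leq L_\ell^{\theta_1}(x)$.

Put $\kappa_g:=\int\zeta(k)\zeta(\beta_g^{-1}k\alpha_g)\,dk\in[0,1]$. As $\theta\to\theta_0$, both $\alpha_g$ and $\beta_g$ tend to $\alpha_g^{\theta_0}$. Since $\zeta$ is continuous and conjugation invariant, $\kappa_g\to1$ for each $g$. For $x\in\mathcal C$ we have
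\[
\|(\Psi x)(g)-x(g)\|\leq\delta/3+(1-\kappa_g)r_g .
\]
Since $r_g\to0$, it follows that $|\Psi x-x|_\infty\leq2\delta/3$ for all $x\in\mathcal C$, once $\theta$ is near $\theta_0$.

Now let $x\in\mathcal C$ with $L^{\theta_1}(x)\leq1$. The coefficients of $\Psi x$ need not lie in $V_B$, but $(\Psi x)(g)$ is $\kappa_g$ times a point in the closed convex hull of the $G_0$-orbit of $x(g)$. So $\Psi x$ is a $|\cdot|_\infty$-limit of elements $x'\in V$ with $\supp x'\subseteq\supp x$ and $L_B\circ x'\leq L_B\circ x$. By \eqref{eq:band}, we can choose such an $x'$ with $|x'-x|_\infty\leq\delta$ and $L_\ell^{\theta_2}(x')\leq1+\delta$.

For a Lip-isometric action, $L_B(z^*(g))=L_B(z(g^{-1}))$ for all $z\in V$. Hence the other two terms in $L^{\theta_2}(x')$ are at most $1$. This proves \eqref{eq:close}, and Lemma \ref{l:reduce} applies.
\end{proof}

\subsection{Non-isometric actions and diffeomorphisms}

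\begin{proof}[Proof of Theorem \ref{t:cont} (2)]
We first show that $\theta\mapsto L_\ell^\theta(x)$ is continuous for each $x\in V$. Let $F:=\supp x$, and apply Lemma \ref{l:schur} with $E=F$ and any $\eta>0$. As in \eqref{eq:band}, the map $\Phi$ moves $[\ell,x]$ by at most $\eta C_F|x|_\infty$. Using \eqref{eq:translate}, we get
\[
\Lip(x_K^\theta)\leq L_\ell^\theta(x)\leq\Lip(x_K^\theta)+\eta C_F|x|_\infty
\]
for all $\theta$. The semi-norm $\Lip$ is continuous on matrices supported in $K\times K$. So $\theta\mapsto L_\ell^\theta(x)$ is a uniform limit of continuous functions. We now verify \eqref{eq:close} for a given $\delta>0$.

Consider first $(\theta_1,\theta_2)=(\theta_0,\theta)$. Choose a finite $\delta$-net, for $|\cdot|_\infty$, in $\{x\in\mathcal C:L^{\theta_0}(x)\leq1\}$. Each of its points $x'$ is finitely supported. By the continuity just proved, condition (a) and order preservation, $L^\theta(x')\leq1+\delta$ for all $\theta$ near $\theta_0$.

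Consider next $(\theta_1,\theta_2)=(\theta,\theta_0)$. Choose $\varphi=\varphi_n$ with $\sup_g|1-\varphi(g)|r_g\leq\delta$. This is possible because $|\varphi_n|\leq1$ and $r_g\to0$. Let $F:=\supp\varphi$. For $x\in\mathcal C$ with $L^\theta(x)\leq1$, put $x'(g):=\varphi(g)x(g)$. Then $x'\in\mathcal C$ and $|x-x'|_\infty\leq\delta$. Complete contractivity and $|\varphi|\leq1$ give $L^\theta(x')\leq1$.

The elements of $\mathcal C$ supported in $F$ form a totally bounded set, on which the semi-norms $L_\ell^\theta$ are equi-Lipschitz by \eqref{eq:band}. Hence $L_\ell^\theta\to L_\ell^{\theta_0}$ uniformly on this set. Apply (b) to the finitely many $g\in F^{-1}$. We conclude that $L^{\theta_0}(x')\leq1+\delta$ for all $\theta$ in a neighbourhood of $\theta_0$ which does not depend on $x$. Lemma \ref{l:reduce} finishes the proof.
\end{proof}

Finally, let $M$ be a connected compact Riemannian manifold. The semi-norm $L_{C(M)}(f):=\sup_p\|df(p)\|$ on $C^\infty(M)$ is a Lip-norm \cite[Proposition 8.1]{KK}.

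\begin{cor}\label{c:diff}
Let $\Ga$ have Cowling--Haagerup constant one, and let $\ell$ be ghost-free. Let $\psi^\theta\colon\Ga\to\operatorname{Diff}(M)$ be homomorphisms such that $\theta\mapsto\psi_g^\theta$ is continuous in the Whitney $C^1$-topology for each $g$. Then the crossed products for the actions $\alpha_g^\theta(f):=f\circ\psi^\theta_{g^{-1}}$ vary continuously in $\dist_q$.
\end{cor}

\begin{proof}
The family of actions is pointwise norm-continuous, because functions in $C(M)$ are uniformly continuous. Fix $g$ and $\theta_0$, and put $h_\theta:=\psi_g^{\theta_0}\circ\psi^\theta_{g^{-1}}$. Then $\alpha_g^\theta(f)=\alpha_g^{\theta_0}(f)\circ h_\theta$. Both $h_\theta$ and $h_\theta^{-1}=\psi_g^\theta\circ\psi^{\theta_0}_{g^{-1}}$ tend to the identity in the $C^1$-topology. So the supremum norms of their derivatives tend to $1$. The chain rule now gives conditions (a) and (b) of Theorem \ref{t:cont}.
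\end{proof}

\end{document}
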